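\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\rmN{\mathrm{N}}
\def\rmh{\mathrm{h}}
\def\Gal{\mathrm{Gal}}
\def\step#1{\medskip\indent{\tt #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Thue inequalities twisted by the powers of a unit]
{Thue inequalities twisted by the powers of a unit: a short proof of the
effective bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11D59; Secondary 11D61, 11J86}

\begin{abstract}
Let $\alpha$ be an algebraic number of degree at least $3$, let $\epsilon$ be a
unit of infinite order of $\Q(\alpha)$, and let $F_a$ be the binary form given
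by the minimal polynomial of $\alpha\epsilon^a$. Levesque and Waldschmidt
bounded the nontrivial solutions $(x,y,a)$ of $|F_a(x,y)|\le m$ effectively,
first for totally real $\epsilon$ and later in general. We give a short proof
of the bound $\max\{\log|x|,\log|y|,|a|\}\le\kappa\log m$. It uses a standard
estimate for linear forms in logarithms twice, and otherwise only basic
algebraic number theory.

\medskip\noindent
{\sc R\'esum\'e.}
Levesque et Waldschmidt ont major\'e de fa\c{c}on effective les solutions des
in\'equations de Thue tordues par les puissances d'une unit\'e. On donne ici
une d\'emonstration courte de leur th\'eor\`eme, qui ne fait appel que deux
fois aux formes lin\'eaires de logarithmes.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Thue equations, twists by units, linear forms in
logarithms, effective bounds.

\section{The main result}

Fix a number field $K=\Q(\alpha)$ of degree $d\ge3$. For an algebraic number
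$\gamma$, write $\rmh(\gamma)$ for its absolute logarithmic height, and
$F^{\gamma}\in\Z[X,Y]$ for the homogenization of its minimal polynomial over
$\Z$, taken with positive leading coefficient. Levesque and Waldschmidt
proposed the following in \cite{LW13}.

\begin{conjecture}\label{conj}
For some effectively computable $\kappa_1$ depending only on $\alpha$, the
following holds. If $m\ge2$, if $\varepsilon$ is a unit of $K$ with
$\alpha\varepsilon$ of degree at least $3$, and if $x,y$ are nonzero integers
with $|F^{\alpha\varepsilon}(x,y)|\le m$, then $|x|$, $|y|$ and
$e^{\rmh(\alpha\varepsilon)}$ are at most $m^{\kappa_1}$.
\end{conjecture}

This note concerns the case where $\varepsilon$ runs over the powers of one
unit $\epsilon$. Put $F_a=F^{\alpha\epsilon^a}$ for $a\in\Z$.

\begin{theorem}\label{main}
Let $\epsilon$ be a unit of $K$ which is not a root of unity. There is an
effectively computable $\kappa_2>0$, depending only on $\alpha$ and $\epsilon$,
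such that, for $m\ge2$ and $(x,y,a)\in\Z^3$, the conditions
$$
|F_a(x,y)|\le m,\qquad xy\ne0,\qquad \Q(\alpha\epsilon^a)=K
$$
imply
$$
\max\{\log|x|,\ \log|y|,\ |a|\}\le\kappa_2\log m .
$$
\end{theorem}

The only real roots of unity are $\pm1$, and a cubic field has a real
embedding. Theorem~\ref{main} therefore contains both the main theorem of
\cite{LW15} and its corollary:

\begin{corollary}\label{cor}
The conclusion of Theorem~\ref{main} holds for every totally real unit
$\epsilon\ne\pm1$ of $K$, and for every unit $\epsilon\ne\pm1$ if $K$ is cubic.
\end{corollary}

The statement of Theorem~\ref{main} is not new. The proof in \cite{LW15}, for
totally real $\epsilon$, starts from a series of results of \cite{LW13}. It
then studies the vanishing subsums of a six-term identity, with six further
appeals to linear forms in logarithms. The general case was obtained in
\cite{LW17}, by a longer argument which also makes the dependence on $\alpha$
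and $\epsilon$ explicit; we do not recover that refinement. Hilgart and Ziegler
\cite{HZ} treat twists with several exponents, for $m=1$ and under a rank
condition. Both \cite{LW17} and \cite{HZ} rely on the bound of Bugeaud and
Gy\H{o}ry \cite{BG} for a single Thue equation.

The proof below assumes none of these results. Section~\ref{S:lemma} contains a
lemma on the moduli of conjugates, Section~\ref{S:proof} the proof of the
theorem, and Section~\ref{S:examples} two examples. The one deep tool is
Baker's estimate, Proposition~\ref{baker}. It is used once to bound $x$ and $y$
in terms of $a$ and $m$, and once to bound $a$.

Most of the ingredients come from earlier work. Lemma~\ref{apart} is a familiar
consequence of Baker's theory, and our third step is the classical
Baker--Fel'dman treatment of one Thue equation (compare \cite[Lemma~5]{LW13}).
The approximations in the fourth step are those of \cite[Lemma~8]{LW13}. The
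quotients in the fifth step occur in \cite{LW13,LW15,HZ}, and the Galois
argument in Lemma~\ref{four} is taken from \cite[\S3.5]{LW17}.

The simplification lies in showing that the quotient given to Baker's estimate
is different from $1$. We distinguish four cases, and in three of them this is
evident. In the fourth, a quotient equal to $1$ is exactly the relation reached
in the fifth step of \cite{LW15}, whose refutation takes two more steps there.
We observe that this case need only be considered for cubic fields, where
taking a norm refutes the relation at once. No subsums have to be studied.

\section{An elementary lemma}\label{S:lemma}

Let $\sigma_1,\dots,\sigma_d$ be the embeddings of $K$ into $\C$, in any order,
and write $\theta_j=\sigma_j(\theta)$ for $\theta\in K$. Let $L\subset\C$ be
the field generated by the $\sigma_j(K)$. The group $\Gal(L/\Q)$ permutes the
$\sigma_j$ transitively.

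\begin{lemma}\label{four}
Let $\epsilon\in K$ be such that $|\epsilon_1|,\dots,|\epsilon_d|$ are not all
equal. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $\epsilon_1$ is not real;
\item[(b)] $|\epsilon_j|<|\epsilon_1|$ and $|\epsilon_k|<|\epsilon_1|$ for some
$j\ne k$;
\item[(c)] $|\epsilon_j|>|\epsilon_1|$ and $|\epsilon_k|>|\epsilon_1|$ for some
$j\ne k$;
\item[(d)] $d=3$, and $|\epsilon_j|<|\epsilon_1|<|\epsilon_k|$ for some $j,k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a), (b) and (c) fail. Replacing $\epsilon$ by $1/\epsilon$ if
necessary, we have $|\epsilon_k|>|\epsilon_1|$ for some $k$. Since (c) fails,
$|\epsilon_l|<|\epsilon_k|$ for all $l\ne k$. Choose $\tau\in\Gal(L/\Q)$ with
$\tau\circ\sigma_1=\sigma_k$.

If $|\epsilon_j|=|\epsilon_1|$ for some $j\ne1$, then
$\epsilon_1^2=\epsilon_j\overline{\epsilon_j}$, because $\epsilon_1$ is real.
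Hence $\epsilon_k^2=\tau(\epsilon_j)\,\tau(\overline{\epsilon_j})$. This is
impossible: the first factor is $\epsilon_l$ with $l\ne k$, and the second has
modulus at most $|\epsilon_k|$. So each of the $d-1\ge2$ numbers
$|\epsilon_j|$, $j\neq1$, lies strictly below or strictly above $|\epsilon_1|$.
There is at most one on each side, which gives (d).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S:proof}

The constants $\kappa_i$ are positive and effectively computable in terms of
$\alpha$ and $\epsilon$. Except in the second step, the same is true of the
constants implied by $O$ and $\ll$.

\step{First step.} Notation.

Let $(x,y,a)$ and $m$ be as in the theorem. The leading coefficient of $F_a$ is
a positive integer, so $|\rmN_{K/\Q}(x-\alpha\epsilon^ay)|\le m$, and only this
inequality will be used. Fix a positive integer $q$ such that $q\alpha$ is
integral. Replacing $(\alpha,x,m)$ by $(q\alpha,qx,q^dm)$, we may assume that
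$\alpha$ is an algebraic integer. Replacing $\epsilon$ by $1/\epsilon$ if
necessary, we may assume $a\ge0$. Put
$$
\gamma=\alpha\epsilon^a,\qquad \beta=x-\gamma y .
$$
Since $\gamma$ generates $K$, the $\gamma_j$ are distinct and irrational. All
the $\gamma_j$ and $\beta_j$ are therefore nonzero algebraic integers. Number
the embeddings so that $|\beta_1|\le\dots\le|\beta_d|$. From
$|\beta_1\cdots\beta_d|\le m$ and $\beta_j-\beta_k=y(\gamma_k-\gamma_j)$ we get
\begin{equation}\label{basic}
|\beta_1|\le m,\qquad |\beta_1|^{d-1}|\beta_d|\le m,\qquad
|y|\,|\gamma_j-\gamma_k|\le2|\beta_d|\quad\text{for all }j,k .
\end{equation}

\step{Second step.} Distinct algebraic integers of small norm are not too
close.

We quote the following special case of \cite[Theorem~9.1]{W}; see also
\cite[Corollary~2.3]{M}.

\begin{proposition}\label{baker}
Let $\eta_1,\dots,\eta_r\in L^\times$. There is an effectively computable
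$c_0>0$, depending only on $L$ and the $\eta_i$, with the following property.
Let $\lambda\in L^\times$ and $b_1,\dots,b_r\in\Z$, and let
$H\ge\max\{1,\rmh(\lambda)\}$ and $B\ge\max_i|b_i|$. If
$u=\lambda\eta_1^{b_1}\cdots\eta_r^{b_r}$ is not $1$, then
$$
\log|u-1|\ge-c_0H\log(2+B/H).
$$
\end{proposition}

\begin{lemma}\label{apart}
For each $\delta>0$ there is an effectively computable $C=C(L,\delta)$ with the
following property. Let $M,T\ge2$. Let $\xi\ne\xi'$ be nonzero algebraic
integers of $L$ whose norms over $\Q$ have modulus at most $M$ and whose
conjugates have modulus at most $T$. Then
$$
|\xi/\xi'-1|\ge M^{-C}\,T^{-\delta}.
$$
\end{lemma}

\begin{proof}
The implied constants here depend only on $L$. Fix fundamental units
$\eta_1,\dots,\eta_r$ of $L$, and put
$\nu=[L:\Q]^{-1}\log|\rmN_{L/\Q}(\xi)|$, so that $0\le\nu\le\log M$. As
$\varphi$ runs over $\Gal(L/\Q)$, the numbers $\log|\varphi(\xi)|-\nu$ are at
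most $\log T$ and have sum $0$, so they are $O(\log T)$. By Dirichlet's unit
theorem, the vector they form is a real combination of the linearly independent
vectors $(\log|\varphi(\eta_i)|)_\varphi$, with coefficients $O(\log T)$.
Rounding these coefficients to integers gives
$$
\xi=\rho\,\eta_1^{b_1}\cdots\eta_r^{b_r},\qquad b_i=O(\log T),\qquad
\log|\varphi(\rho)|=\nu+O(1).
$$
Since $\rho$ is an algebraic integer, $\rmh(\rho)=O(\log M)$. Decompose $\xi'$
in the same way. For a suitable $c_1=c_1(L)$, Proposition~\ref{baker} applies
to $u=\xi/\xi'$ with $\lambda=\rho/\rho'$, $H=c_1\log M$ and $B=c_1\log T$. It
yields
$$
\log|\xi/\xi'-1|\ge-c_0c_1(\log M)\log\Bigl(2+\frac{\log T}{\log M}\Bigr).
$$
Now choose $C$ so that $c_0c_1\log(2+t)\le C+\delta t$ for all $t\ge0$.
\end{proof}

\step{Third step.} We show that
\begin{equation}\label{xy}
\max\{|x|,\ |y|,\ |\beta_d|\}\le(me^a)^{\kappa_3}.
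\end{equation}

Put $Q=me^a\geq 2$. The $\gamma_j$ and their differences have modulus at most
$Q^{\kappa_4}$. The norm of $\gamma_1-\gamma_2$ is a nonzero integer, so
$|\gamma_1-\gamma_2|\ge Q^{-\kappa_4[L:\Q]}$. From $x=\beta_1+\gamma_1y$ and
$|\beta_1|\le m$ we see that $|x|$, and hence every $|\beta_j|$, is at most
$Q^{\kappa_5}|y|$. It is therefore enough to bound $|y|$. Take
$$
\xi=\beta_2(\gamma_1-\gamma_d),\qquad \xi'=\beta_d(\gamma_1-\gamma_2).
$$
Then $\xi-\xi'=\beta_1(\gamma_2-\gamma_d)$, which is not zero since $d\ge3$. By
\eqref{basic},
$$
\Bigl|\frac{\xi}{\xi'}-1\Bigr|
=\frac{|\beta_1|}{|\gamma_1-\gamma_2|}\cdot
\frac{|\gamma_2-\gamma_d|}{|\beta_d|}
\le\frac{m}{|\gamma_1-\gamma_2|}\cdot\frac{2}{|y|}
\le\frac{Q^{\kappa_6}}{|y|}.
$$
As $|\rmN_{L/\Q}(\beta_j)|\le m^{[L:\Q]}$, Lemma~\ref{apart} applies with
$M=Q^{\kappa_7}$, $T=Q^{\kappa_7}|y|$ and $\delta=1/2$. It bounds the left side
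from below by $Q^{-\kappa_8}|y|^{-1/2}$. Hence
$|y|\le Q^{2(\kappa_6+\kappa_8)}$, and \eqref{xy} follows.

\step{Fourth step.} Approximate values of the $\beta_j$.

By \eqref{xy}, it remains to prove $a\ll\log m$. The unit $\epsilon$ is not a
root of unity, so by Kronecker's theorem it has a conjugate of modulus greater
than $1$. It then also has one of modulus less than $1$. Fix $c>0$, depending
only on $\epsilon$, such that
$$
\max_j|\epsilon_j|\ge e^{dc},\qquad\text{and}\qquad
|\epsilon_j/\epsilon_k|\le e^{-c}\ \text{ whenever }|\epsilon_j|<|\epsilon_k|.
$$
We may assume that $m\le e^{ca}$ and that $a$ exceeds any prescribed effective
constant depending on $\alpha$ and $\epsilon$, since otherwise $a\ll\log m$
already. Write $U\approx V$ to mean $U/V=1+O(e^{-ca})$. As $a$ is large, such
relations can be reversed, chained and multiplied.

One of the $\gamma_j$ has modulus $\gg e^{dca}$ and another is $O(1)$. So
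\eqref{basic} gives $|\beta_d|\gg e^{dca}$, and then
$$
|\beta_1|^{d-1}\le m/|\beta_d|\ll e^{-(d-1)ca}.
$$
Thus $\beta_1=O(e^{-ca})$. Since $y\gamma_1=x-\beta_1$ and $|x|\ge1$, we obtain
\begin{equation}\label{root}
y\gamma_1\approx x .
\end{equation}
If $|\epsilon_j|<|\epsilon_1|$, then $\gamma_j/\gamma_1=O(e^{-ca})$, so
$y\gamma_j/x=O(e^{-ca})$ by \eqref{root}. If $|\epsilon_j|>|\epsilon_1|$, then
in the same way $x/(y\gamma_j)=O(e^{-ca})$. As $\beta_j=x-y\gamma_j$, this
means that
\begin{equation}\label{approx}
\beta_j\approx x\quad\text{if }|\epsilon_j|<|\epsilon_1|,\qquad\qquad
\beta_j\approx-y\gamma_j\quad\text{if }|\epsilon_j|>|\epsilon_1| .
\end{equation}

\step{Fifth step.} End of the proof.

Apply Lemma~\ref{four} to $\epsilon$, and define $\xi,\xi'\in L$ according to
the case that occurs. The last column of the table follows from \eqref{root}
and \eqref{approx}.
$$
\renewcommand{\arraystretch}{1.3}
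\begin{array}{cl|c|c|c}
&\text{case}&\xi&\xi'&\text{both are }\approx\\ \hline
\text{(a)}&\epsilon_1\notin\R
 &\gamma_1&\overline{\gamma_1}&x/y\\
\text{(b)}&|\epsilon_j|,\,|\epsilon_k|<|\epsilon_1|,\ \ j\ne k
 &\beta_j&\beta_k&x\\
\text{(c)}&|\epsilon_j|,\,|\epsilon_k|>|\epsilon_1|,\ \ j\ne k
 &\beta_j\gamma_k&\beta_k\gamma_j&-y\gamma_j\gamma_k\\
\text{(d)}&|\epsilon_j|<|\epsilon_1|<|\epsilon_k|,\ \ d=3
 &\beta_j\gamma_k&-\beta_k\gamma_1&x\gamma_k
\end{array}
$$

In each case $\xi\ne\xi'$. In case (a), $\gamma_1$ is not real because
$\epsilon_1\in\Q(\gamma_1)$. In cases (b) and (c), the difference $\xi-\xi'$ is
$y(\gamma_k-\gamma_j)$ and $x(\gamma_k-\gamma_j)$ respectively. In case (d),
the transitive group $\Gal(L/\Q)$ contains an element $\tau$ permuting the
three embeddings cyclically, and
$$
\xi\,\tau(\xi)\,\tau^2(\xi)=\rmN_{K/\Q}(\beta\gamma),\qquad
\xi'\,\tau(\xi')\,\tau^2(\xi')=-\rmN_{K/\Q}(\beta\gamma).
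$$
These two numbers differ, since $\beta\gamma\ne0$.

We have $|\rmN_{K/\Q}(\gamma)|=|\rmN_{K/\Q}(\alpha)|$ and
$|\rmN_{K/\Q}(\beta)|\le m$, so the norms of $\xi$ and $\xi'$ have modulus at
most $M=m^{\kappa_9}$. By \eqref{xy} and $m\le e^{ca}$, their conjugates have
modulus at most $T=e^{\kappa_{10}a}$. Lemma~\ref{apart} with
$\delta=c/(2\kappa_{10})$, together with $\xi\approx\xi'$, gives
$$
m^{-\kappa_{11}}e^{-ca/2}\le|\xi/\xi'-1|\ll e^{-ca}.
$$
Hence $a\ll\log m$. With \eqref{xy}, this proves Theorem~\ref{main}. \qed

\section{Families of examples}\label{S:examples}

\subsection{A quadratic unit}
Take $\epsilon=1+\sqrt2$ and $\alpha=\sqrt{\epsilon}$. Here $\epsilon$ is
totally real although $K$ is not. The number $\epsilon^{2a+1}$ has norm $-1$,
so it generates $\Q(\sqrt2)$ and is not a square there. Hence
$\alpha\epsilon^a$ generates the quartic field $K$ for every $a$, and
$$
F_a(X,Y)=X^4-t_{2a+1}X^2Y^2-Y^4,\qquad t_n=(1+\sqrt2)^n+(1-\sqrt2)^n .
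$$
The value $F_a(1,0)=1$ shows that the hypothesis $xy\ne0$ is needed. The value
$F_a(1,1)=-t_{2a+1}$ shows that the bound for $|a|$ has the right order of
magnitude in $m$.

\subsection{Cubic units}
Let $\alpha=\epsilon$ be a cubic unit of norm $1$, totally real or not, and let
$s_n$ be the trace of $\epsilon^n$. For $n\ne0$ the unit $\epsilon^n$ is again
cubic, and
$$
F_{n-1}(X,Y)=X^3-s_nX^2Y+s_{-n}XY^2-Y^3 .
$$
By Corollary~\ref{cor}, if $nxy\ne0$, $m\ge2$ and $|F_{n-1}(x,y)|\le m$, then
$\log|x|$, $\log|y|$ and $|n-1|$ are at most $\kappa_2\log m$.

\end{document}
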